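\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\sg}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A Short Proof of the Classification of Isolated Singularities for Fractional Semi-Linear Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yang and Zou on nonnegative solutions of $(-\Delta)^\sg u=u^p$, where $\sg\in(0,1)$ and $\frac{n}{n-2\sg}<p<\frac{n+2\sg}{n-2\sg}$: near a non-removable isolated singularity, $u$ is comparable to $|x|^{-2\sg/(p-1)}$. Both bounds come from one compactness statement about bounded solutions on long annuli. No monotonicity formula, Pohozaev identity or barrier is used, and the only singularities that have to be removed are those of bounded solutions.
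\end{abstract}

\section{Introduction and Main results}

This paper gives a new proof of the classification of nonnegative solutions to
\begin{equation}\label{Frac}
(-\Delta)^\sg u=u^p\qquad\text{in } B_1\setminus\{0\}
\end{equation}
according to their behavior at the origin. Here $B_1$ is the unit ball of $\R^n$, $n\ge2$, and $0<\sg<1$.

For the Laplacian, the answer depends on the position of $p$ relative to the exponents $\frac{n}{n-2}$ and $\frac{n+2}{n-2}$. It was found by Lions \cite{L} below the first, by Aviles \cite{A} at the first, by Gidas-Spruck \cite{G-S} between the two, and by Caffarelli-Gidas-Spruck \cite{C-G-S} at the second; see also Korevaar-Mazzeo-Pacard-Schoen \cite{K-M-P-S}.

For $0<\sg<1$, sharp two-sided bounds are due to Caffarelli-Jin-Sire-Xiong \cite{C-J-S-X} when $p=\frac{n+2\sg}{n-2\sg}$, to Yang-Zou \cite{Y-Z1} when $\frac{n}{n-2\sg}<p<\frac{n+2\sg}{n-2\sg}$, and to Wei-Wu \cite{W-W} when $p=\frac{n}{n-2\sg}$. We are concerned with the middle range. For exact asymptotics and Hardy-H\'enon weights in this range see \cite{Y-Z2,Y-Z3}, and for an approach through fractional Hardy operators see Chen-Zhou \cite{C-Z}.

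As in \cite{Y-Z1}, we work with the Caffarelli-Silvestre extension \cite{C-S}. Write $X=(x,t)\in\R^n\times\R$ and $\cB_R=\{|X|<R\}$. For an open set $\Omega\subset\R^{n+1}$, put $\Omega^+=\Omega\cap\{t>0\}$ and $\Omega^0=\Omega\cap\{t=0\}$. Up to a constant factor, the extension of a solution of \eqref{Frac} satisfies
\begin{equation}\label{Ext}
\begin{cases}
-\mathrm{div}(t^{1-2\sg}\nabla U)=0 & \text{in }\Omega^+,\\
-\lim_{t\to0^+}t^{1-2\sg}\partial_tU=u^p & \text{on }\Omega^0,
\end{cases}
\end{equation}
with $\Omega=\cB_1\setminus\{0\}$ and $u=U(\cdot,0)$.

We call $U$ a \emph{solution in $\Omega$} if $U\ge0$ in $\Omega^+$, if $U\in W^{1,2}(t^{1-2\sg},D^+)$ for every open $D\Subset\Omega$, and if
\begin{equation}\label{Weak}
\int_{\Omega^+}t^{1-2\sg}\nabla U\cdot\nabla\Phi=\int_{\Omega^0}u^p\Phi
\qquad\text{for all }\Phi\in C_c^\infty(\Omega).
\end{equation}
This includes the solutions considered in \cite{Y-Z1}, since every test function is a difference of two nonnegative ones. The singularity at $0$ is \emph{removable} if $u$ extends continuously to $0$. The result to be proved is the following.

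\begin{theorem}[Yang-Zou \cite{Y-Z1}]\label{THM}
Let $\frac{n}{n-2\sg}<p<\frac{n+2\sg}{n-2\sg}$, and let $U$ be a solution in $\cB_1\setminus\{0\}$. If the singularity at $0$ is not removable, then
\begin{equation}\label{Main}
c_1|x|^{-\frac{2\sg}{p-1}}\le u(x)\le c_2|x|^{-\frac{2\sg}{p-1}}\qquad\text{for }0<|x|\le 1/2
\end{equation}
with constants $c_1,c_2>0$, of which $c_2$ depends only on $n,\sg,p$.
\end{theorem}

\begin{remark}
By \eqref{Main} and \eqref{Har} below, $U(X)$ is then comparable to $|X|^{-\frac{2\sg}{p-1}}$ in all of $\cB_{1/4}^+$.
\end{remark}

Put $\beta=\frac{2\sg}{p-1}$. The upper bound follows from a Liouville theorem by a standard blow up argument, and the main task is the lower bound. In \cite{Y-Z1} it takes two steps:
\begin{itemize}
\item[(a)] if $\liminf_{x\to0}|x|^\beta u(x)=0$, then $\lim_{x\to0}|x|^\beta u(x)=0$;
\item[(b)] if $\lim_{x\to0}|x|^\beta u(x)=0$, then the singularity is removable.
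\end{itemize}
Step (a) uses a monotonicity formula, a second blow up, gradient estimates and a B\^ocher theorem. Step (b) uses a special supersolution and a Serrin-Moser iteration.

The argument closest to ours is that of Xu and Yang \cite[Section 3]{X-Y} for the quasilinear Lane-Emden equation, where a Liouville theorem is already used to obtain the lower bound. They prove (a) by blowing up at radii where $|x|^\beta u$ reaches a small threshold $\varepsilon$. The limit is only known to lie below $\varepsilon|x|^{-\beta}$ near the origin. Both of their steps therefore rest on a removability theorem for such possibly unbounded solutions, proved with a two-power barrier, a comparison argument and a regularity bootstrap.

Our proof has neither step (a) nor step (b). Let $\phi(r)$ be the weighted average of $U$ over the half-sphere of radius $r$. If $U$ is unbounded and the lower bound fails, there are radii $r$ at which $\phi(r)$ is large, while $r^\beta\phi(r)$ is small and has nonnegative derivative. The new point is to rescale there by the length $\lambda\approx\phi(r)^{-1/\beta}$ determined by the \emph{height} of the solution, and to discard the region $|X|<r$. Since $r\ll\lambda\ll1$, this produces a \emph{bounded} solution on a long annulus. One integration of the equation for $\phi$ shows that it is not small on the unit half-sphere. The compactness statement which gives the upper bound says exactly that no such solution exists.

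The remaining devices are known. Our upper bound follows the method of Pol\'a\v{c}ik-Quittner-Souplet \cite{P-Q-S}, with the choice of points used in \cite{C-J-S-X,Y-Z1}. Spherical averages are a classical tool in this subject, see \cite{A,C-G-S}, and \cite{W-W} for the fractional case. Local minima of the normalized average are examined in \cite{K-M-P-S,C-J-S-X,Y-Z1}, where the solution is rescaled by $r$ itself and the limit equation is linear.

Section 2 quotes two results of Jin-Li-Xiong \cite{J-L-X}, both of which are also used in \cite{Y-Z1}, and records their standard consequences. Section 3 contains the compactness statement, the two bounds, and the proof of Theorem \ref{THM}.

\section{Preliminaries}

From now on $\frac{n}{n-2\sg}<p<\frac{n+2\sg}{n-2\sg}$. We set
$$
m=n-2\sg,\qquad \beta=\frac{2\sg}{p-1},\qquad\text{so that}\qquad 0<\beta<m,\qquad p\beta=\beta+2\sg .
$$
All constants may depend on $n,\sg,p$, and those which depend on nothing else are called \emph{universal}. Traces on $\{t=0\}$ are denoted by lower case letters, $B_r(z)$ is a ball of $\R^n$, and
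$$
\cA_L=\{1/L<|X|<L\},\qquad S_r=\{|X|=r,\ t\ge0\},\qquad Q_r=B_r\times(0,r).
$$
If $U$ is a solution, $z\in\R^n$ and $\lambda>0$, then $\lambda^\beta U((z,0)+\lambda X)$ is a solution in the rescaled domain.

The first quoted result is the Liouville theorem for solutions without singularities \cite[Theorem 1.8 and Remark 1.9]{J-L-X}.

\begin{proposition}\label{Liou}
The only solution in $\Omega=\R^{n+1}$ is $U\equiv0$.
\end{proposition}

The second is the linear Harnack and H\"older estimate \cite[Proposition 2.6]{J-L-X}.

\begin{proposition}\label{Lin}
Let $q>\frac{n}{2\sg}$ and $\|a\|_{L^q(B_1)}\le\Lambda$. Let $V\in W^{1,2}(t^{1-2\sg},Q_1)$ be a nonnegative weak solution of $\mathrm{div}(t^{1-2\sg}\nabla V)=0$ in $Q_1$ with $-\lim_{t\to0^+}t^{1-2\sg}\partial_tV=av$ on $B_1$. Then
$$
\sup_{Q_{1/2}}V\le C\inf_{Q_{1/2}}V,\qquad \|V\|_{C^\alpha(\overline{Q_{1/4}})}\le C\sup_{Q_{1/2}}V,
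$$
where $C>0$ and $\alpha\in(0,1)$ depend only on $n,\sg,q,\Lambda$.
\end{proposition}

Let $U$ be a solution in $\Omega$. The trace embedding gives $u\in L^{2n/m}_{loc}(\Omega^0)$, so $a=u^{p-1}$ lies in $L^q_{loc}$ with $q=\frac{2n}{m(p-1)}>\frac n{2\sg}$. Hence $U$ is continuous on $\Omega^+\cup\Omega^0$.

Suppose in addition that $u\le K$, and let $D\Subset\Omega$ be a ball or an annulus centered at $0$. Cover the connected compact set $\overline{D^+}$ by finitely many small cylinders, in which Proposition \ref{Lin} applies, and interior balls, in which the equation is uniformly elliptic. Chaining the resulting estimates gives
\begin{equation}\label{Loc}
\sup_{D^+}U\le\|U\|_{C^\alpha(\overline{D^+})}\le C\inf_{D^+}U,
\end{equation}
where $C$ and $\alpha$ depend only on $K,D,\Omega$. In particular, let $U$ be a solution in $\{r/2<|X|<2r\}$. Applying \eqref{Loc} to $r^\beta U(rX)$ with $\Omega=\cA_2$ and $D=\cA_{3/2}$, we get
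\begin{equation}\label{Sph}
\max_{S_r}U\le C_K\min_{S_r}U\qquad\text{if }\ r^\beta u\le K\ \text{ for } r/2<|x|<2r .
\end{equation}

Finally, let $\eta\in C_c^\infty(\Omega)$. By density we may take $\Phi=\eta^2U$ in \eqref{Weak}, and Young's inequality gives
\begin{equation}\label{Cac}
\int_{\Omega^+}t^{1-2\sg}\eta^2|\nabla U|^2\le4\int_{\Omega^+}t^{1-2\sg}U^2|\nabla\eta|^2+2\int_{\Omega^0}\eta^2u^{p+1}.
\end{equation}
This yields the only removability statement that we need.

\begin{lemma}\label{Rem}
Let $0\in\Omega$, and let $U$ be a solution in $\Omega\setminus\{0\}$ which is bounded near $0$. Then $U$ is a solution in $\Omega$. In particular, it extends continuously to $0$.
\end{lemma}

\begin{proof}
Let $\chi_\rho(X)=\chi(X/\rho)$, where $\chi$ is smooth, $\chi=0$ in $\cB_1$ and $\chi=1$ outside $\cB_2$. Then
$$
\int_{\{t>0\}} t^{1-2\sg}|\nabla\chi_\rho|^2=C\rho^m\to0\qquad\text{as }\rho\to0 .
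$$
For $\eta\in C_c^\infty(\Omega)$, apply \eqref{Cac} to $\eta\chi_\rho$. The right side stays bounded, so Fatou's lemma gives $\int_{\Omega^+} t^{1-2\sg}\eta^2|\nabla U|^2<\infty$. Now let $\Phi\in C_c^\infty(\Omega)$ and test the equation with $\Phi\chi_\rho$. By the Cauchy-Schwarz inequality, the term containing $\nabla\chi_\rho$ is $O(\rho^{m/2})$. Letting $\rho\to0$ gives \eqref{Weak}.
\end{proof}

\section{Classification of Isolated Singularities}

We begin with the only compactness argument of the paper: a solution with bounded trace on a long annulus is small in the middle.

\begin{proposition}\label{Ann}
For any $K,\kappa>0$ there is $L=L(K,\kappa)\ge2$ such that every solution $V$ in $\cA_L$ with $v\le K$ satisfies $\max_{S_1}V<\kappa$.
\end{proposition}

\begin{proof}
Otherwise, for each integer $k\ge2$ there is a solution $V_k$ in $\cA_k$ with $v_k\le K$ and $\max_{S_1}V_k\ge\kappa$. On each fixed $\cA_R^+$ we have $\inf V_k\le K$. So by \eqref{Loc} and \eqref{Cac}, the $V_k$ with $k$ large are bounded there in a H\"older norm and in $W^{1,2}(t^{1-2\sg},\cA_R^+)$. A subsequence converges, uniformly and weakly on each $\cA_R^+$, to a solution $V$ in $\R^{n+1}\setminus\{0\}$ with $v\le K$ and $\max_{S_1}V\ge\kappa$. For $0<r\le1$, \eqref{Sph} gives
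$$
\max_{S_r}V\le C_K\min_{S_r}V\le C_KK .
$$
By Lemma \ref{Rem}, $V$ is a solution in $\R^{n+1}$. This contradicts Proposition \ref{Liou}.
\end{proof}

In the rest of the paper, $U$ is a solution in $\cB_1\setminus\{0\}$. The first application of Proposition \ref{Ann} is the upper bound.

\begin{proposition}\label{Upp}
There are universal constants $c_2$ and $H$ such that
\begin{align}
u(x)&\le c_2|x|^{-\beta} &&\text{for }0<|x|\le1/2,\label{Up}\\
\max_{S_r}U&\le H\min_{S_r}U &&\text{for }0<r\le1/4.\label{Har}
\end{align}
\end{proposition}

\begin{proof}
Fix $0<|x_0|\le1/2$ with $u(x_0)>0$, and put $d=|x_0|/2$. Let $z$ maximize $(d-|x-x_0|)^\beta u(x)$ over $\overline{B_d(x_0)}$, and set
$$
2\rho=d-|z-x_0|>0,\qquad \lambda=u(z)^{-1/\beta},\qquad R=\rho/\lambda .
$$
On $B_\rho(z)$ we have $d-|x-x_0|\ge\rho$, and hence $u\le2^\beta u(z)$. Thus $V(X)=\lambda^\beta U((z,0)+\lambda X)$ is a solution in $\cB_R$ with $v\le2^\beta$ and $V(0)=1$. If $R\ge2$, then \eqref{Loc} with $\Omega=\cB_2$ and $D=\cB_1$ gives $V\ge\kappa_0$ on $S_1$, for a universal $\kappa_0>0$. Proposition \ref{Ann} therefore forces $R<L_0:=L(2^\beta,\kappa_0)$. Consequently
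$$
d^\beta u(x_0)\le(2\rho)^\beta u(z)=(2R)^\beta\le(2L_0)^\beta,
$$
which is \eqref{Up}. Inequality \eqref{Har} follows from \eqref{Sph} with $K=2^\beta c_2$.
\end{proof}

For the lower bound we use the weighted average
$$
\phi(r)=\frac1\omega\int_{S_1}\theta_{n+1}^{1-2\sg}\,U(r\theta)\,d\theta,\qquad\text{where }\ \omega=\int_{S_1}\theta_{n+1}^{1-2\sg}\,d\theta<\infty .
$$

\begin{lemma}\label{Avg}
The function $\phi$ belongs to $C^2(0,1)$ and is non-increasing. Moreover,
\begin{equation}\label{ODE}
(m\phi+r\phi')'=r^{-m}(r^{m+1}\phi')'=-\frac{1}{\omega r^{m}}\int_{\partial B_r}u^p .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, $\phi\in W^{1,2}_{loc}(0,1)$ and $\phi'$ is the weighted average of $\partial_rU$. For $\zeta\in C_c^\infty(0,1)$, the choice $\Phi=\zeta(|X|)$ in \eqref{Weak} reads
$$
\omega\int_0^1r^{m+1}\phi'\zeta'\,dr=\int_0^1\zeta(r)\Big(\int_{\partial B_r}u^p\Big)dr .
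$$
The inner integral is continuous in $r$, so $\phi\in C^2(0,1)$ and \eqref{ODE} holds. In particular, $r^{m+1}\phi'$ is non-increasing. If it had a value $c>0$ at some radius, then $\phi'(r)\ge cr^{-m-1}$ at all smaller radii. This would give $\phi(r)\to-\infty$ as $r\to0$, whereas $\phi\ge0$.
\end{proof}

The second application of Proposition \ref{Ann} replaces both steps (a) and (b) of the introduction. It is here that the condition $\beta<m$, that is $p>\frac{n}{n-2\sg}$, is used.

\begin{proposition}\label{Key}
Let $g(r)=r^\beta\phi(r)$. There are universal constants $\varepsilon,M>0$ such that, whenever $0<r\le1/4$ and $g'(r)\ge0$,
$$
g(r)\ge\varepsilon\qquad\text{or}\qquad\phi(r)\le M .
$$
\end{proposition}

\begin{proof}
We may assume that $A:=\phi(r)>0$. The hypothesis $g'(r)\ge0$ means that $r\phi'(r)\ge-\beta A$. Since $\phi$ is non-increasing, \eqref{Har} gives
\begin{equation}\label{Bdd}
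u(x)\le H\phi(|x|)\le HA\qquad\text{for }r\le|x|\le1/4 .
\end{equation}
For $r\le\lambda\le1/4$, integrate \eqref{ODE} from $r$ to $\lambda$. Using $\phi'(\lambda)\le0$, \eqref{Bdd} and $n-m=2\sg$, we find
$$
m\phi(\lambda)\ge m\phi(\lambda)+\lambda\phi'(\lambda)\ge(m-\beta)A-C_0A^p\lambda^{2\sg},
\qquad C_0=\frac{|\partial B_1|H^p}{2\sg\omega}.
$$
After multiplication by $\lambda^\beta$, this becomes
\begin{equation}\label{Low}
m\,g(\lambda)\ge(m-\beta)\,\lambda^\beta A-C_0(\lambda^\beta A)^p\qquad\text{for }r\le\lambda\le1/4 .
\end{equation}
Since $\beta<m$ and $p>1$, we can fix a universal $\delta>0$ for which
$$
\kappa:=\frac{(m-\beta)\delta-C_0\delta^p}{m}>0 .
$$
Let $L=L(H\delta,\kappa)$, and define $\lambda$ by $\lambda^\beta A=\delta$.

Suppose that $Lr\le\lambda\le\frac1{4L}$. Then $V(X)=\lambda^\beta U(\lambda X)$ is a solution in $\cA_L$. It satisfies $v\le H\delta$ by \eqref{Bdd}, and $\max_{S_1}V\ge g(\lambda)\ge\kappa$ by \eqref{Low}. This contradicts Proposition \ref{Ann}.

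Hence $\lambda<Lr$ or $\lambda>\frac1{4L}$. In the first case $g(r)=\delta(r/\lambda)^\beta>\delta L^{-\beta}=:\varepsilon$. In the second case $\phi(r)=\delta\lambda^{-\beta}<\delta(4L)^\beta=:M$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{THM}.}
The upper bound is \eqref{Up}. If $\phi\le M$ on $(0,1/4]$, then $U\le HM$ in $\cB_{1/4}^+$ by \eqref{Har}, and the singularity is removable by Lemma \ref{Rem}.

Otherwise $\phi(r_0)>M$ for some $r_0\le1/4$, and then $\phi>M$ on $(0,r_0]$ by Lemma \ref{Avg}. Given $0<r<r_0$, let $s$ be a minimum point of $g$ on $[r,r_0]$. If $s<r_0$, then $g'(s)\ge0$, and Proposition \ref{Key} gives $g(s)\ge\varepsilon$. So in all cases
$$
g(r)\ge g(s)\ge\min\{\varepsilon,g(r_0)\}>0 .
$$
By \eqref{Har},
$$
u(x)\ge H^{-1}\phi(|x|)\ge H^{-1}\min\{\varepsilon,g(r_0)\}\,|x|^{-\beta}\qquad\text{for }0<|x|<r_0 .
$$
Finally, $u$ has a positive lower bound on $\{r_0\le|x|\le1/2\}$. This follows from $\phi(r_0)>0$ and \eqref{Loc}, applied with $D=\{r_0/2<|X|<3/4\}$ and a slightly larger annulus $\Omega$. Thus \eqref{Main} holds.
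\hfill$\square$

\end{document}
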